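\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\theoremstyle{definition}
\newtheorem{rmr}[thr]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inj}{inj}
\newcommand{\cC}{\mathbb C}
\newcommand{\cF}{\mathbb F}
\newcommand{\cL}{\mathbb L}
\newcommand{\cQ}{\mathbb Q}
\newcommand{\cZ}{\mathbb Z}
\newcommand{\lA}{\mathcal A}
\newcommand{\lE}{\mathcal E}
\newcommand{\lM}{\mathcal M}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\pser}[1]{[\![#1]\!]}

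\begin{document}

\title[Counting stable bundles over curves]
{A short proof of Mozgovoy's formula for the number of stable bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy expressed the numbers of absolutely stable bundles of arbitrary rank
and degree on a curve over a finite field through weighted numbers of
semistable bundles. We prove his formula by a short counting argument, with no
Hall algebra, Galois descent or $q$-series identities. We then recover his
formula for the virtual Poincar\'e polynomials of the moduli spaces of stable
bundles.
\end{abstract}
\maketitle

\section{Introduction}
Consider a smooth projective curve $X$ and the moduli space $\lM(n,d)$ of its
stable bundles with rank $n$ and degree $d$. When $n$ and $d$ are coprime, the
Betti numbers of this space are determined by a recursion. Harder and
Narasimhan \cite{HN} and Desale and Ramanan \cite{DR} found it by counting
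bundles over finite fields, Atiyah and Bott \cite{AB} derived it from gauge
theory, and Zagier \cite{Z} solved it in closed form. Over a finite field the
recursion computes, for all $n$ and $d$, the number $r_{(n,d)}$ of semistable
bundles counted with the weights $1/\#\Aut$.

The points of $\lM(n,d)$, on the other hand, are counted by the number
$a_{(n,d)}$ of absolutely stable bundles. Mozgovoy \cite[Theorem 6.5]{M} related
the two counts without any coprimality assumption. He showed that their
generating functions for a fixed slope $\mu$ satisfy
$$r_\mu\circ\Exp\Big(\frac{a_\mu}{1-\cL}\Big)=1$$
(see Section \ref{subsec:gen} for the notation), and he deduced the virtual
Poincar\'e polynomials of all the spaces $\lM(n,d)$.

His proof follows the method developed for quivers by Reineke \cite{R} and by
Mozgovoy and Reineke \cite{MR1}. One inverts the sum of all semistable bundles
in the Hall algebra and integrates the inverse, using the orders of the
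automorphism groups of polystable bundles. The outcome is a product of
$q$-series over all stable bundles. These bundles are counted in terms of the
absolutely stable ones by Galois descent, and the product is evaluated by the
Heine formula and a formula for powers in $\la$-rings. The later proofs of
identities of this kind that we know, for free groups \cite{MR2} and virtually
free groups \cite{K}, are adaptations of the same method.

The point of this paper is that none of these quantities has to be computed.
We lift the exponential to a formal linear combination $F$ of bundles, where
bundles are multiplied by taking direct sums. Let $\inj(F,E)$ be the
corresponding linear combination of the numbers of injections into a
semistable bundle $E$. For a stable bundle $S$, a first order functional
equation for $F$ gives
$$\#\Hom(S,E)\cdot\inj(F,E)=\inj(F,E).$$
A nonzero $E$ contains some $S$, so $\inj(F,E)=0$. Summation over $E$ yields
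the formula. Only one stable bundle is considered at a time, and its field of
scalars is only ever extended. In place of descent we need just the number of
embeddings of one finite field into another.

The summation over $E$ uses Riedtmann's count of extensions \cite{Rie}, as the
earlier proofs do, and we include its proof. The vanishing of $\inj(F,E)$ takes
the place of \cite[Lemma 3.4]{R}. The device of fixing one simple subobject is
familiar from Weisner's theorem on M\"obius functions \cite{W}. Linear
combinations of numbers of surjections are used to detect a given object in the
work of Sawin and Wood on moments \cite{SW}. The passage from point counts to
Poincar\'e polynomials is that of \cite{M}. We do not address the conjectures
on Hodge polynomials and motives made there.

Section \ref{sec:prelim} fixes the notation and contains two counting lemmas.
The formula is proved in Section \ref{sec:stable} and applied to Poincar\'e
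polynomials in Section \ref{sec:poincare}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Semistable bundles}
Until Section \ref{sec:poincare}, $X$ is a smooth, projective, geometrically
connected curve of genus $g$ over $k=\cF_q$. We write $\ch E=(\rk E,\deg E)$ and
$$\ang{(n,d),(n',d')}=nd'-dn'+(1-g)nn'.$$
The Riemann--Roch theorem says that, for bundles $N$ and $U$ on $X$,
\begin{equation}\label{eq:RR}
\frac{\#\Ext^1(N,U)}{\#\Hom(N,U)}=q^{-\ang{\ch N,\ch U}}.
\end{equation}

Fix $\mu\in\cQ$. For a finite extension $K/k$, let $\lA_K$ be the category of
semistable bundles of slope $\mu$ on $X_K=X\otimes_kK$, including the zero
bundle, and put $\lA=\lA_k$. We use the following textbook facts. The
subcategory $\lA_K\subset\Coh X_K$ is closed under kernels, cokernels and
extensions. Its objects have finite length, and its simple objects are the
stable bundles of slope $\mu$. It has finitely many isomorphism classes of each
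rank.

A bundle on $X_K$ is \emph{absolutely stable} if its pullback to $X_{K'}$ is
stable for every finite extension $K'/K$. Let $\lE_j$ be the set of isomorphism
classes of absolutely stable bundles of slope $\mu$ on $X_{\cF_{q^j}}$. All sums
over bundles below are sums over isomorphism classes.

\subsection{Generating functions}\label{subsec:gen}
The letter $\al$ will denote pairs $(n,d)\in\cZ_{>0}\times\cZ$ with $d/n=\mu$.
They are the positive multiples of a single pair $\gamma$. Put
$$r_\al(\cF_{q^j})=\sum_{E\in\lA_{\cF_{q^j}},\ \ch E=\al}\frac1{\#\Aut E},
\qquad a_\al(\cF_{q^j})=\#\{M\in\lE_j\mid\ch M=\al\}.$$
Following \cite{M}, let $\La$ be the ring of complex sequences $s=(s_i)_{i\ge1}$
with componentwise operations. It contains
$$\cL=(q^i)_{i\ge1},\qquad r_\al=(r_\al(\cF_{q^i}))_{i\ge1},\qquad
a_\al=(a_\al(\cF_{q^i}))_{i\ge1}.$$
In the power series ring $\La\pser{x^\gamma}$, where $x^{m\gamma}=(x^\gamma)^m$,
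set
$$r_\mu=1+\sum_\al r_\al x^\al,\qquad a_\mu=\sum_\al a_\al x^\al.$$
The Adams operations are $\psi_j(s)=(s_{ij})_{i\ge1}$ and
$\psi_j(sx^\al)=\psi_j(s)x^{j\al}$. For a series $f$ without constant term, put
$$\Exp(f)=\exp\Big(\sum_{j\ge1}\frac{\psi_j(f)}j\Big),$$
computed with the ordinary product. The twisted product is the $\La$-bilinear
product with $x^\al\circ x^\be=\cL^{-\ang{\al,\be}}x^{\al+\be}$. On first
components it becomes $x^\al\circ x^\be=q^{-\ang{\al,\be}}x^{\al+\be}$. The first
component of $r_\mu$ is
$$r_\mu(k)=\sum_{N\in\lA}\frac{x^{\ch N}}{\#\Aut N}.$$

\subsection{Field extensions}
Let $K=\cF_{q^j}$ and let $\pi:X_K\to X$ be the projection. A bundle $M$ on
$X_K$ is the same thing as the bundle $\pi_*M$ on $X$ together with an action of
the $k$-algebra $K$, and $\ch\pi_*M=j\ch M$. The subsheaves of $M$ are the
$K$-invariant subsheaves of $\pi_*M$. The maximal destabilizing subsheaf of
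$\pi_*M$ is one of them, because all automorphisms preserve it. Hence $M$ is
semistable if and only if $\pi_*M$ is, and $\lA_K$ is the category of objects of
$\lA$ with an action of~$K$.

Let $B$ be the commutative algebra of formal sums $\sum_{U\in\lA}c_U[U]$, where
$c_U\in\cQ$, with the product $[U][U']=[U\oplus U']$. It is complete with respect
to the grading by rank.

\begin{lmm}\label{lmm:field}
Let $S\in\lA$ be stable and let $e=\dim_k\End S$. Then, in $B$,
$$\sum_{M\in\lE_j}\frac{\#\Hom(S,\pi_*M)-1}{q^j-1}\,[\pi_*M]=
\begin{cases}e\,[S]^{j/e}&\text{if }e\mid j,\\0&\text{otherwise.}\end{cases}$$
\end{lmm}
\begin{proof}
The ring $D=\End S$ is a finite division ring, hence a field with $q^e$
elements. The functor $W\mapsto S\otimes_DW$ from finite-dimensional
$D$-vector spaces to $\lA$ is exact and fully faithful. As $S$ is simple, it
induces a bijection between the subspaces of $W$ and the subobjects of
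$S\otimes_DW$. Adding actions of $K$ on both sides, we get a functor with the
same properties from finite $D\otimes_kK$-modules to $\lA_K$. It commutes with
extensions of $K$ and sends $D\otimes_kK$ to $\pi^*S$.

The quotients of $\pi^*S$ in $\lA_K$ are therefore the bundles $M=S\otimes_DL$,
where $L$ is a quotient ring of $D\otimes_kK$. We have $\End M=L$, and $M$ is
stable if and only if $L$ is a field. So $M$ is absolutely stable if and only if
$L\otimes_KK'$ is a field for all finite $K'/K$. This means that $L=K$, since
for a larger field $L$ the multiplication map $L\otimes_KL\to L$ has a nonzero
kernel. Thus the absolutely stable quotients of $\pi^*S$ in $\lA_K$ correspond
to the $k$-embeddings $D\to K$. There are $e$ of these if $e\mid j$ and none
otherwise. Each such quotient has $\Aut M=K^*$ and
$\pi_*M\simeq S^{\oplus j/e}$.

Finally, for $M\in\lE_j$, the nonzero elements of
$\Hom(S,\pi_*M)=\Hom(\pi^*S,M)$ are surjections $\pi^*S\to M$, because $M$ is
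simple. Each quotient of $\pi^*S$ isomorphic to $M$ accounts for
$\#\Aut M=q^j-1$ of them. So the sum in the statement is the sum of $[\pi_*M]$
over the quotients just described.
\end{proof}

\subsection{Injective maps}
For $U,E\in\lA$, let $\inj(U,E)$ be the number of injective maps $U\to E$. For
$f=\sum c_U[U]\in B$, define
$$\inj(f,E)=\sum_Uc_U\inj(U,E),\qquad \overline f=\sum_Uc_Ux^{\ch U}.$$
The first sum is finite, as only the terms with $\rk U\le\rk E$ contribute. The
map $f\mapsto\overline f$ is a continuous algebra homomorphism to
$\cQ\pser{x^\gamma}$ with the ordinary product.

\begin{lmm}[cf.\ \cite{Rie}]\label{lmm:ext}
Every $f\in B$ satisfies
$$r_\mu(k)\circ\overline f=\sum_{E\in\lA}\frac{\inj(f,E)}{\#\Aut E}\,x^{\ch E}.$$
\end{lmm}
\begin{proof}
We may assume that $f=[U]$. Fix $N\in\lA$. For $E\in\lA$, let $T_E$ be the set
of exact sequences $0\to U\xrightarrow{i}E\xrightarrow{p}N\to0$. The group
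$\Aut E$ acts on $T_E$ with stabilizers $1+i\Hom(N,U)p$. The orbits, for all $E$
together, are the elements of $\Ext^1(N,U)$. By \eqref{eq:RR},
$$\sum_{E\in\lA}\frac{\#T_E}{\#\Aut E}=q^{-\ang{\ch N,\ch U}}.$$
The number of injections $U\to E$ with cokernel isomorphic to $N$ is
$\#T_E/\#\Aut N$. It remains to multiply the last equation by
$x^{\ch N+\ch U}/\#\Aut N$ and to sum over~$N$.
\end{proof}

\section{Number of stable bundles}\label{sec:stable}
Define
$$F=\exp\Big(\sum_{j\ge1}\sum_{M\in\lE_j}\frac{[\pi_*M]}{j(1-q^j)}\Big)\in B.$$
The exponent has finitely many terms of each rank and none of rank zero. Since
$\ch\pi_*M=j\ch M$, the series
$$\overline F=\exp\Big(\sum_{j\ge1}\sum_\al
\frac{a_\al(\cF_{q^j})}{j(1-q^j)}\,x^{j\al}\Big)$$
is the first component of $\Exp(a_\mu/(1-\cL))$.

\begin{prp}\label{prp:vanish}
If $E\in\lA$ is nonzero, then $\inj(F,E)=0$.
\end{prp}
\begin{proof}
Choose a simple subobject $S\subset E$ in $\lA$ and put $e=\dim_k\End S$. The
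rule
$$\tau[U]=\#\Hom(S,U)\,[U]$$
defines a continuous algebra endomorphism of $B$. By Lemma \ref{lmm:field},
\begin{align*}
\tau(\log F)-\log F
&=\sum_{j\ge1}\sum_{M\in\lE_j}\frac{\#\Hom(S,\pi_*M)-1}{j(1-q^j)}\,[\pi_*M]\\
&=-\sum_{j\ge1,\ e\mid j}\frac ej\,[S]^{j/e}=\log(1-[S]).
\end{align*}
Taking exponentials, we obtain
\begin{equation}\label{eq:functional}
\tau F=(1-[S])F.
\end{equation}

Now let $U\in\lA$, and count the pairs formed by an injection $i:U\to E$ and an
arbitrary map $h:S\to E$. As $S$ is simple, the induced map $S\to E/i(U)$ is
either zero or injective. The first case means that $h$ factors through $i$, and
the second means that $(i,h):U\oplus S\to E$ is injective. Hence
$$\#\Hom(S,E)\cdot\inj(U,E)=\#\Hom(S,U)\cdot\inj(U,E)+\inj(U\oplus S,E).$$
By linearity and \eqref{eq:functional},
$$\#\Hom(S,E)\cdot\inj(F,E)=\inj(\tau F+[S]F,E)=\inj(F,E).$$
Since $\#\Hom(S,E)>1$, this forces $\inj(F,E)=0$.
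\end{proof}

\begin{thr}[Mozgovoy {\cite[Theorem 6.5]{M}}]\label{thr:main}
For every $\mu\in\cQ$, the identity
$$r_\mu\circ\Exp\Big(\frac{a_\mu}{1-\cL}\Big)=1$$
holds in $\La\pser{x^\gamma}$.
\end{thr}
\begin{proof}
By Lemma \ref{lmm:ext} and Proposition \ref{prp:vanish}, the first component of
the left hand side is
$$r_\mu(k)\circ\overline F
=\sum_{E\in\lA}\frac{\inj(F,E)}{\#\Aut E}\,x^{\ch E}=\inj(F,0)=1.$$
The $i$-th component for $X$ is the first component for the curve
$X_{\cF_{q^i}}$ over $\cF_{q^i}$, so it also equals $1$.
\end{proof}

The coefficient of $x^\al$ in this identity expresses $a_\al$ through $r_\al$
and terms of smaller rank. So the theorem determines all the numbers
$a_\al(\cF_{q^i})$.

\begin{rmr}
For $X=\mathbb P^1$ and $\mu=0$, we have $B=\cQ\pser t$ with $t=[\mathcal O_X]$,
and \eqref{eq:functional} is the equation $F(qt)=(1-t)F(t)$ of Euler's
$q$-exponential. In general, if $F=\sum c_U[U]$, then Proposition
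\ref{prp:vanish} says that $\sum c_U\#\Aut U\,[U]$ is inverse to $\sum[E]$ in the
Hall algebra. The proofs in \cite{MR1,M} start from an explicit formula for this
inverse. Above, the only coefficient we needed to know was $c_0=1$.
\end{rmr}

\begin{rmr}
The same proof applies to semistable representations of a quiver with a fixed
slope. One replaces $\ch$ by the dimension vector, the rank by the total
dimension, and $\ang{\cdot,\cdot}$ by the Euler form of the quiver. This gives
the identity of \cite[Theorem 4.1]{MR1} over every finite field.
\end{rmr}

\section{Poincar\'e polynomials}\label{sec:poincare}
This section explains, along the lines of \cite{M}, how Theorem \ref{thr:main}
gives the virtual Poincar\'e polynomials $P(\lM(\al),v)$. We normalize them so
that $P(Y,v)=\sum_i(-v)^ib_i(Y)$ for a smooth projective variety $Y$. As in
\cite{M}, we take the values of $r_\al$ from the classical literature. They
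played no role in the proof of Theorem \ref{thr:main}.

For a tuple $n_*=(n_1,\dots,n_l)$ of positive integers with sum $|n_*|=n$, put
$$C_{n_*,d}(t)=t^{(g-1)\sum_{i<j}n_in_j}\prod_{i=1}^{l-1}
\frac{t^{(n_i+n_{i+1})\{(n_1+\dots+n_i)d/n\}}}{1-t^{n_i+n_{i+1}}},$$
where $\{\cdot\}$ is the fractional part. The total power of $t$ in the
numerator is an integer, because
$\sum_{i<l}(n_i+n_{i+1})(n_1+\dots+n_i)=n(n-n_l)$.

\begin{thr}[\cite{HN,DR,Z}]\label{thr:classical}
Let $\prod_{s=1}^{2g}(1-\omega_st)$, where $|\omega_s|=q^{1/2}$, be the numerator
of the zeta function of $X$. Then
$$r_{(n,d)}(\cF_q)=\sum_{|n_*|=n}C_{n_*,d}(q)\,m_{n_1}\cdots m_{n_l},$$
where
$$m_n=(q^n-1)\prod_{i=1}^n\frac{\prod_{s=1}^{2g}(1-\omega_sq^{i-1})}{(1-q^i)^2}.$$
\end{thr}

The expression for $m_n$ is the Siegel formula, rewritten by means of the
functional equation of the zeta function. Substituting $v^2$ for $q$ and $v$ for
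each $\omega_s$, we define
$$R_{(n,d)}(v)=\sum_{|n_*|=n}C_{n_*,d}(v^2)\,P_{n_1}\cdots P_{n_l},\qquad
P_n=(v^{2n}-1)\prod_{i=1}^n\frac{(1-v^{2i-1})^{2g}}{(1-v^{2i})^2}.$$
On $\cQ(v)\pser{x^\gamma}$ we define $\Exp$ using
$\psi_j(f(v)x^\al)=f(v^j)x^{j\al}$, and we set
$x^\al\circ x^\be=v^{-2\ang{\al,\be}}x^{\al+\be}$.

\begin{crl}[{\cite[Corollary 6.6]{M}}]
Let $X$ be a smooth, projective, geometrically connected curve of genus $g$ over
a finite field or over $\cC$. For every $\mu\in\cQ$,
$$\Big(1+\sum_\al R_\al(v)x^\al\Big)\circ
\Exp\Big(\frac{\sum_\al P(\lM(\al),v)x^\al}{1-v^2}\Big)=1.$$
\end{crl}
\begin{proof}
Suppose first that $X$ is defined over $\cF_q$. Let $G$ be the group of all
$\la\in\cC^*$ such that $|\la|=q^{w(\la)/2}$ for an integer $w(\la)$. The
sequences $(\la^i)_{i\ge1}$, for $\la\in G$, are linearly independent by the
Vandermonde determinant. So they span a copy of the group algebra $\cQ[G]$ in
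$\La$. Let $\La_c\subset\La$ be its localization at the elements $1-\cL^m$,
$m\ge1$. It is preserved by the Adams operations. The rule
$(\la^i)_{i\ge1}\mapsto v^{w(\la)}$ defines an algebra homomorphism
$P:\La_c\to\cQ(v)$ which commutes with these operations and sends $\cL$ to $v^2$.

Passing from $\cF_q$ to $\cF_{q^i}$ replaces $q$ and the $\omega_s$ by their
$i$-th powers. So Theorem \ref{thr:classical} gives $r_\al\in\La_c$ and
$P(r_\al)=R_\al(v)$. For any variety $Y$ over $\cF_q$, the trace formula and
Deligne's theorem on weights \cite{D} show that $(\#Y(\cF_{q^i}))_{i\ge1}$ lies
in $\La_c$ and is mapped to $P(Y,v)$. For $Y=\lM(\al)$ this sequence is $a_\al$.
Indeed, the stack of geometrically stable bundles is a $\mathbb G_m$-gerbe over
$\lM(\al)$, and such a gerbe over a finite field has exactly one object up to
isomorphism, as the Brauer and Picard groups of the field vanish. We can
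therefore apply $P$ to the coefficients in Theorem \ref{thr:main}, and this gives
the claim.

Now let $X$ be defined over $\cC$. Each coefficient of the claimed identity
involves finitely many spaces $\lM(\al)$. Extend $X$ to a smooth projective
family of curves over a finitely generated ring $A\subset\cC$. These spaces then
extend to relative moduli schemes of finite type over $A$ \cite{Mar}. By
resolution of singularities, their classes in the Grothendieck group of complex
varieties are integer combinations of classes of smooth projective varieties.
After enlarging $A$, these relations hold over $A$, with smooth projective
$A$-schemes in place of the varieties (cf.\ \cite[Appendix]{HRV}). Betti numbers
are constant in smooth projective families. So the polynomials $P(\lM(\al),v)$
in question do not change under reduction modulo a maximal ideal of $A$. The
residue field is finite, and the first case applies.
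\end{proof}

\end{document}
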